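# A short construction of the Picard superscheme, and a counterexample in positive characteristic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruzzo, Hernández Ruipérez and Polishchuk state that the Picard sheaf of a flat, locally superprojective, cohomologically flat morphism with geometrically integral fibres is a superscheme. We show that this fails in every odd characteristic, and give a short proof of a corrected statement. The Picard sheaf is always an algebraic superspace. It is a superscheme under a condition on the generic fibres, which is automatic in characteristic zero and for smooth morphisms in any characteristic. The proof uses matrices of rank one in place of Hilbert superschemes. An appendix constructs the Hilbert superscheme without flattening.

## 1. Introduction

Grothendieck constructed the Picard scheme of a flat projective morphism with geometrically integral fibres as a quotient of a Hilbert scheme of divisors [FGA, Kl]. Artin later showed that, without integrality, one still gets an algebraic space [Ar].

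Bruzzo, Hernández Ruipérez and Polishchuk carried Grothendieck's programme over to superschemes. Their main result [BHP, Thm. 5.4] asserts that the Picard sheaf of a flat, locally superprojective morphism, cohomologically flat in dimension 0 and with geometrically integral fibres, is a superscheme locally of finite type. The proof goes through Castelnuovo–Mumford regularity, flattening, Hilbert superschemes, flag superschemes and quotients by proper flat equivalence relations.

**Goal of the paper.** We give a construction that needs none of these tools. *We do not prove [BHP, Thm. 5.4] as stated, because in that generality it is false.* We prove the following.

**Theorem 1.1.** *Let $\mathcal S$ be a locally noetherian superscheme. Let $f\colon\mathcal X\to\mathcal S$ be flat, locally superprojective and cohomologically flat in dimension 0, and let $P$ be its étale Picard sheaf.*

1. *$P$ is an algebraic superspace, locally of finite type over $\mathcal S$.*
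2. *Assume that the fibres of $f$ are geometrically integral, and that*

   **(DP)** *for every generic point of $\mathcal S$, the local superring at the generic point of the geometric fibre has divided powers (Definition 4.2).*

   *Then $P$ is a group superscheme, locally of finite type over $\mathcal S$.*
3. *For every odd prime $p$ there is such an $f$ over $\mathbb F_p(t)[[\pi]]$, with geometrically integral fibres, for which $P$ is not a superscheme.*

Condition (DP) holds at a generic point of $\mathcal S$ in each of the following cases (Lemma 4.4):

- the point has characteristic 0;
- the fibre is generically smooth;
- the point has characteristic $p$, and the ideal $\mathcal J$ generated by the odd functions on the fibre satisfies $\mathcal J^{2p}=0$.

So (2) contains Grothendieck's existence statement, and the case of supercurves used for the period map in [BHP, §6].

The gap in [BHP] is in Proposition 5.29, which identifies a complete linear series with a projective superbundle. Its proof treats every nonzero section on an integral fibre as a non-zero-divisor. The section $\theta_1\theta_2$ of $\mathcal O(2)$ on $\mathbb P^{1,2}$ shows that this is not so. Consequently linear equivalence need not be a proper equivalence relation.

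Several of our ingredients are adapted from earlier work:

- Part (1) is a super analogue of Artin's theorem. For Artin's criteria and stacks in supergeometry see [Ott, BH]; we do not use these results.
- The matrix attached to a product of two linear series is a classical device. Cutting a smooth atlas down to an étale one goes back to [DM], and finite quasi-sections to [FGA, SGA3].
- Linearizing nilpotent units follows Oort [Oo]. An exponential is used over an even base in [BHP, Prop. 5.36]. Divided powers on exterior algebras are classical.
- The Galois argument that ends Section 5 is modelled on Mumford's example [BLR, §8.2].

**Structure of the paper.** Section 2 collects preliminaries. Sections 3, 4 and 5 prove the three parts of Theorem 1.1. The Appendix, which is independent of them, gives a short proof of the other existence theorems of [BHP], those for the Hilbert superscheme, with no extra hypothesis.

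## 2. Preliminaries

### 2.1. Conventions

Superschemes are locally noetherian, odd elements have square zero, and line bundles have rank $(1,0)$. We write $\mathcal T_{\rm bos}$ for the bosonic reduction of $\mathcal T$, and $\mathcal T/\Gamma$ for the scheme with structure sheaf $\mathcal O_{\mathcal T,+}$.

A superring is *integral* if its zero divisors are exactly the elements of the ideal $J$ generated by its odd part. Integrality of a superscheme is defined by this condition on its superrings of functions. *Cohomological flatness in dimension 0* means that $f_{\mathcal T*}\mathcal O=\mathcal O_{\mathcal T}$ for every $\mathcal T\to\mathcal S$. The *Picard sheaf* $P$ is the étale sheaf associated with $\mathcal T\mapsto\operatorname{Pic}(\mathcal X_{\mathcal T})/\operatorname{Pic}(\mathcal T)$.

We use faithfully flat descent, the Jacobian criterion and the local criterion for flatness, whose usual proofs apply to superrings. We also use projective superbundles and, in the Appendix, supergrassmannians [Ma]. By invariance of the étale site under nilpotent thickenings, every étale $\mathcal T$-superscheme is the pull-back of a unique étale $\mathcal T/\Gamma$-scheme.

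### 2.2. Cohomology and base change

**Lemma 2.1.** *Let $A$ be a noetherian superring and $\mathcal M$ a coherent sheaf on $\mathbb P^{m,n}_A$, flat over $A$. Let $C^\bullet$ be its alternating Čech complex for a finite affine cover.*

1. *There is a bounded complex $K^\bullet$ of finitely generated projective modules, in degrees $\ge0$, with a map $K^\bullet\to C^\bullet$ that is a quasi-isomorphism after every base change.*
2. *The locus in the base where the fibres of $\mathcal M$ are acyclic is open. There the direct image of $\mathcal M$ is locally free and commutes with base change.*
3. *For $j\gg0$, the sheaf $\mathcal M(j)$ is globally generated and has acyclic fibres.*

*Proof.* The sheaf $\mathcal M$ is coherent on the ordinary scheme $\mathbb P^m_{A_+}$, so Serre's theorems apply to it. Thus $C^\bullet$ is a bounded complex of flat modules with finitely generated cohomology, and the construction of [Mu1, §5, Lemmas 1 and 2] gives (1) verbatim.

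If $K^\bullet$ is exact in positive degrees, or is so at a point, then it splits in those degrees, near that point in the second case. This gives (2) and, together with Serre's theorems, (3). ∎

**Lemma 2.2.** *Let $f$ be as in Theorem 1.1. Two line bundles on $\mathcal X_{\mathcal T}$ have the same class in $P(\mathcal T)$ if and only if they are isomorphic Zariski-locally on $\mathcal T$. Two isomorphisms between them differ by an even unit of $\mathcal O_{\mathcal T}$.*

*Proof.* Suppose that $M$ becomes trivial on an étale cover of $\mathcal T$. Then $f_*M$ is a line bundle and $f^*f_*M\to M$ is an isomorphism, since both facts can be checked on that cover. The last assertion is cohomological flatness. ∎

### 2.3. Algebraic superspaces

An *algebraic superspace* is the quotient sheaf $P=\mathcal W/\mathcal R$ of an étale equivalence relation of superschemes. Its restriction to ordinary schemes is the algebraic space $\mathcal W_{\rm bos}/\mathcal R_{\rm bos}$, whose reduction we call $P_{\rm red}$.

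**Lemma 2.3.** *If $P_{\rm red}$ is a scheme, then $P$ is a superscheme.*

*Proof.* The étale groupoid $\mathcal R/\Gamma\rightrightarrows\mathcal W/\Gamma$ is an equivalence relation, because the map to $\mathcal W/\Gamma\times\mathcal W/\Gamma$ is unramified and injective on geometric points. Its quotient $Z$ is an algebraic space with $Z_{\rm red}=P_{\rm red}$.

Consider an open subspace of $Z$ with affine reduction. It is noetherian, and filtering by powers of the nilradical shows that $H^1$ of every quasi-coherent sheaf on it vanishes. By Serre's criterion for algebraic spaces [St, Tag 07V6], it is affine. So $Z$ is a scheme.

Now $\mathcal R$ is the pull-back of $\mathcal W\to\mathcal W/\Gamma$ along either projection. Hence $\mathcal O_{\mathcal W}$ descends to a coherent sheaf of superalgebras on $Z$, which defines a superscheme $\mathcal Z$. The map $\mathcal W\to\mathcal Z$ is an étale cover with $\mathcal W\times_{\mathcal Z}\mathcal W=\mathcal R$, so $\mathcal Z=P$. ∎

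## 3. The Picard sheaf is an algebraic superspace

Parts (1) and (2) of Theorem 1.1 are Zariski-local on $\mathcal S$. We therefore assume that $\mathcal S$ is affine and noetherian, and that $\mathcal X$ is closed in $\mathbb P^{m,n}_{\mathcal S}$.

**Strategy 3.1.**

1. Every line bundle on a fibre is the image of a matrix of rank one. These matrices form a smooth atlas of $P$, and slicing it gives an étale atlas.
2. For ordinary integral fibres, the same atlas has finite flat quasi-sections, so $P$ is a scheme.
3. Under (DP), passing from the bosonic reduction to $\mathcal X$ is a linear problem. Lemma 2.3 then concludes the proof.

### 3.1. Matrices of rank one

Fix $r\geq1$, and fix $e$ so large that $\mathcal O(2e)$ and $\mathcal O(4e)$ have acyclic fibres. Let $\mathbb P$ be the projective superbundle of rank $(1,0)$ subbundles of $(f_*\mathcal O(2e))^{r\times r}$. Locally on $\mathcal T$, a $\mathcal T$-point of $\mathbb P$ is an $r\times r$ matrix $a=(a_{ij})$ of even sections of $\mathcal O(2e)$ on $\mathcal X_{\mathcal T}$. The matrix is nonzero on every fibre and is taken up to a unit of $\mathcal O_{\mathcal T}$.

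We impose two conditions:

- (i) $a_{ij}a_{kl}=a_{il}a_{kj}$ for all indices;
- (ii) the $a_{ij}$ have no common zero.

The first is closed, because $f_*\mathcal O(4e)$ is locally free and commutes with base change. The second is open, because $f$ is proper.

Under (i) and (ii), the image $L_a$ of $a\colon\mathcal O(-e)^r\to\mathcal O(e)^r$ is a line subbundle: where $a_{kl}$ is invertible, it is generated by the $l$-th column. Factoring $a$ through $L_a$ gives
$$a_{ij}=s_it_j,\qquad s_i\in H^0(L_a^{-1}(e)),\quad t_j\in H^0(L_a(e)),$$
where the $s_i$ have no common zero, and neither do the $t_j$. We add one more condition, which is open by Lemma 2.1:

- (iii) $L_a(e)$ and $L_a^{-1}(e)$ have acyclic fibres.

Let $\mathcal U=\mathcal U_{e,r}\subset\mathbb P$ be the resulting locally closed sub-superscheme. Let $q\colon\mathcal U\to P$ be the map $a\mapsto[L_a]$.

**Proposition 3.2.** *Let $L$ be a line bundle on $\mathcal X_{\mathcal T}$, and let $\mathcal T^\circ\subset\mathcal T$ be the open locus where $L^{\pm1}(e)$ have acyclic fibres. Then $\mathcal U\times_P\mathcal T$ is an open sub-superscheme of the product of projective superbundles of lines*
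$$\Pi_L=\mathbb P\big((f_*L^{-1}(e))^r\big)\times_{\mathcal T^\circ}\mathbb P\big((f_*L(e))^r\big).$$
*In particular it is smooth over $\mathcal T$. Every geometric point of $\mathcal T$ is in its image for some $e$ and $r$.*

*Proof.* Take the open locus of pairs $(s,t)$ in which neither tuple has a common zero. Such a pair gives the matrix $a=(s_it_j)$, with $L_a\simeq L$.

Conversely, let $a$ be a point of $\mathcal U$ with $[L_a]=[L]$. By Lemma 2.2 there is, locally on the base, an isomorphism $L_a\simeq L$, unique up to a scalar. So the factorization of $a$ gives a well-defined point $(s,t)$ of $\Pi_L$. The two constructions are mutually inverse.

On a geometric fibre, $L^{\pm1}(e)$ are acyclic and globally generated for $e\gg0$. Odd sections of a line bundle vanish at every point, so finitely many even sections generate. This proves the last assertion. ∎

### 3.2. Étale slices

*Proof of Theorem 1.1(1).* By Proposition 3.2, $\mathcal U\times_P\mathcal U$ is smooth over $\mathcal U$. Let $\Omega_q$ be the restriction to the diagonal of its sheaf of relative differentials. This sheaf is locally free, and its fibre at a geometric point $u$ is the cotangent space of $q^{-1}(q(u))$ at $u$. It is a quotient of $\Omega_{\mathcal U/\mathcal S}$, since $\mathcal U\times_P\mathcal U\to\mathcal U\times_{\mathcal S}\mathcal U$ is a monomorphism.

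We can therefore cover $\mathcal U$ by open sets $\mathcal U'$ carrying even functions $g_1,\dots,g_d$ and odd functions $\gamma_1,\dots,\gamma_{d'}$ whose differentials form a basis of $\Omega_q$. By the Jacobian criterion, for every line bundle $L$ on $\mathcal X_{\mathcal T}$ the morphism
$$(g,\gamma)\colon\ \mathcal U'\times_P\mathcal T\longrightarrow\mathbb A^{d,d'}_{\mathcal T}\tag{3.1}$$
is étale.

For $N\geq1$, consider the locus in $\mathcal U'$ where $N$ is invertible, $g_i^N=1$ and $\gamma_j=0$ for all $i,j$. Let $\mathcal W$ be the disjoint union of these loci over all $e$, $r$, $\mathcal U'$ and $N$. Since $\mu_N^d$ is étale over $\mathbb Z[1/N]$, the morphism $\mathcal W\times_P\mathcal T\to\mathcal T$ is étale.

It is also surjective. Over a geometric point of $\mathcal T$, the image of some map (3.1) is a nonempty open subset of an affine space. Such a subset contains a point whose coordinates are roots of unity of order prime to the characteristic.

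Every section of $P$ comes étale-locally from a line bundle, so $\mathcal W\to P$ is an epimorphism of sheaves. Taking $\mathcal T=\mathcal W$ shows that $\mathcal R=\mathcal W\times_P\mathcal W$ is a superscheme, étale over $\mathcal W$. Hence $P=\mathcal W/\mathcal R$. Finally, $\mathcal W$ is locally of finite type over $\mathcal S$. ∎

## 4. The Picard superscheme

### 4.1. Ordinary fibres

The next result is Grothendieck's. The atlas of Section 3 gives a quick proof of it.

**Proposition 4.1.** *Let $X\to S$ be a flat projective morphism of ordinary schemes with geometrically integral fibres, with $S$ affine and noetherian. Then its Picard sheaf $Q$ is a scheme.*

*Proof.* The morphism is cohomologically flat in dimension 0, so Section 3 applies. Let $x$ be a geometric point of the algebraic space $Q$. Choose $U=U_{e,r}$ whose image, an open subspace $Q'\subset Q$, contains $x$.

Scalars act trivially on $\Pi_L$, so these bundles glue to a smooth proper morphism $\Pi\to Q'$, with $U$ open in $\Pi$. As the fibres of $X$ are integral, the formula $(s,t)\mapsto(s_it_j)$ defines a morphism $h\colon\Pi\to\mathbb P$ extending the immersion $U\subset\mathbb P$. On each geometric fibre, $h^*\mathcal O(1)=\mathcal O(1,1)$ is ample.

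Let $d=\dim\Pi_x$. The boundary $\Pi_x\smallsetminus U_x$ has dimension less than $d$. Every finite subset of $\mathbb P$ is avoided by some hypersurface. We can thus choose forms $F_1,\dots,F_d$ on $\mathbb P$ one after another, so that each $F_i$ vanishes at no generic point of the loci cut by the previous forms on $\Pi_x$ and on its boundary.

The zero locus $Z\subset\Pi$ of these forms is proper over $Q'$, and $Z_x$ is finite and contained in $U_x$. Shrink $Q'$ around $x$ so that $\Pi$ has relative dimension $d$, the map $Z\to Q'$ is finite, and $Z\subset U$. This map is surjective by ampleness. It is flat because the $F_i$ form a regular sequence on each smooth fibre.

Now $Z$ is a subscheme of $\mathbb P$, hence quasi-projective over $S$. The space $Q'$ is its quotient, as an fppf sheaf, by the finite locally free equivalence relation $Z\times_{Q'}Z$. Such a quotient is a scheme whenever every equivalence class lies in an affine open subset [SGA3, V, Thm. 4.1], which is the case here. ∎

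### 4.2. Divided powers

For a superring $D$, let $N\subset D_+$ be the nilpotent ideal consisting of the sums of products of two odd elements.

**Definition 4.2.** The superring $D$ *has divided powers* if, for odd elements $\theta_i,\eta_i$,
$$\sum_i\theta_i\eta_i=0\quad\Longrightarrow\quad\prod_i(1+z\theta_i\eta_i)=1\ \text{ in }D[z].$$

This property passes to products and to subrings. When it holds, the polynomial $E_x(z)=\prod_i(1+z\theta_i\eta_i)$ depends only on $x=\sum_i\theta_i\eta_i\in N$.

**Lemma 4.3.** *Let $D$ have divided powers, and let $B$ be a commutative $D_+$-algebra such that $N\otimes_{D_+}B\to B$ is injective. Then $x\otimes b\mapsto E_x(b)$ defines a group isomorphism $\exp\colon NB\to1+NB$, natural in $D$ and $B$.*

*Proof.* Since $(\theta\eta)^2=0$, we have
$$E_{x+y}(b)=E_x(b)E_y(b),\qquad E_x(b+b')=E_x(b)E_x(b'),\qquad E_{hx}(b)=E_x(hb)$$
for $h\in D_+$. So $\exp$ is a well-defined homomorphism. It maps $N^iB$ into $1+N^iB$ and induces the identity on each $N^iB/N^{i+1}B$. Hence it is bijective. ∎

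**Lemma 4.4.** *A superring $D$ has divided powers in each of the following cases:*

1. *$N^k=0$ and $(k-1)!$ is invertible for some $k$; in particular, $D$ is a $\mathbb Q$-algebra;*
2. *$D$ is a Grassmann algebra over a field $F$.*

*Proof.* (1) The coefficient of $z^j$ in the product is $(\sum\theta_i\eta_i)^j/j!$ for $j<k$, and is zero for $j\ge k$.

(2) The Grassmann algebra over $\mathbb Z$ embeds in the one over $\mathbb Q$, so it has divided powers. Apply Lemma 4.3 to it, with $B=D_+[z]$. For odd $\theta,\eta\in D$ we have $\exp(z\theta\eta)=1+z\theta\eta$. Indeed, both sides turn sums in $\theta$ or in $\eta$ into products, and they agree on scalar multiples of monomials. As $\exp$ is a homomorphism, the claim follows. ∎

A smooth superscheme over a field is locally split, so (2) applies at its generic point. This justifies the list after Theorem 1.1.

### 4.3. End of the construction

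*Proof of Theorem 1.1(2).* By part (1) and Lemma 2.3, it suffices to show that $P$ is representable on ordinary schemes over the reduction of $\mathcal S$. So assume that $\mathcal S=S=\operatorname{Spec}R$ is an ordinary reduced scheme.

Put $Y=\mathcal X/\Gamma$ and $X=\mathcal X_{\rm bos}$, and let $\mathcal N$ be the ideal of $X$ in $Y$. The formation of $X$ and $Y$ commutes with ordinary base change, and $Y$ is flat over $S$. Transition functions of line bundles are even, so the restriction of $P$ to ordinary schemes is $\operatorname{Pic}_{Y/S}$.

*Step 1: $X$ is flat over $S$.* Over a reduced noetherian base, flatness can be tested after base change to discrete valuation rings [EGA, 11.8.1]. Let $\pi$ be a uniformizer and $\mathcal I\subset\mathcal O_X$ the ideal of $\pi$-power torsion. Since $\mathcal O_Y$ is torsion-free and $\mathcal N$ is nilpotent, $\mathcal I$ is nilpotent. Since $\mathcal O_X/\mathcal I$ is flat, $\mathcal I/\pi\mathcal I$ embeds in the structure sheaf of the closed fibre of $X$, which is reduced. Thus $\mathcal I=\pi\mathcal I$, and so $\mathcal I=0$.

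It follows that $\mathcal N$ is flat, and that $\mathcal N_T$ is the ideal of $X_T$ in $Y_T$ for every $T$. Both $X$ and $Y$ are cohomologically flat, so $H^0(\mathcal N_T)=0$. By Proposition 4.1, $\operatorname{Pic}_{X/S}$ is a scheme.

*Step 2: the exponential.* Let $D$ be the superring of an affine open subset of $\mathcal X$. It is flat over the reduced ring $R$, so it embeds in the product of its geometric generic fibres. These are integral, so they embed in their local superrings at the generic point. By (DP), $D$ has divided powers. Lemma 4.3 now gives isomorphisms of sheaves
$$\exp\colon\mathcal N_T\simeq1+\mathcal N_T,$$
compatible with base change.

*Step 3: the restriction map $\operatorname{Pic}_{Y/S}\to\operatorname{Pic}_{X/S}$ is affine.* This will finish the proof. By étale descent of affine morphisms, it suffices to compute the fibre over a line bundle $M$ on $X_A$, for a noetherian $R$-algebra $A$.

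By Lemma 2.2, and because scalars act on every line bundle, this fibre is the étale sheaf associated with
$$\Phi(A')=\{\text{line bundles }L\text{ on }Y_{A'}\text{ with an isomorphism }L|_{X_{A'}}\simeq M_{A'}\}/\simeq.$$
Choose a finite affine cover trivializing $M$, and let $C^\bullet$ be the Čech complex of $\mathcal N_A$. Lift the transition functions of $M$ to units $g_{ij}$ on $Y_A$. Their coboundary is $\exp(-c)$ for a cocycle $c\in C^2$.

A lift of $M_{A'}$ is trivial on the same cover, so it has transition functions $g_{ij}\exp(x_{ij})$. Therefore
$$\Phi(A')=\{x\in C^1\otimes A' : dx=c\}\,\big/\,d(C^0\otimes A').\tag{4.1}$$

Take $K^\bullet\to C^\bullet$ as in Lemma 2.1. After changing the $g_{ij}$, we may assume that $c$ is the image of a cocycle in $K^2$, which we again call $c$. We may then replace $C^\bullet$ by $K^\bullet$ in (4.1). Indeed, both versions are nonempty exactly when the class of $c$ in $H^2(\mathcal N_{A'})$ vanishes, and both are then torsors under $H^1(\mathcal N_{A'})$.

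Since $H^0(\mathcal N)$ vanishes on every fibre, $K^0\to K^1$ is injective with projective cokernel $V$. So
$$\Phi(A')=\{x\in V\otimes A' : dx=c\}.$$
This is a closed subscheme of a vector bundle over $\operatorname{Spec}A$. ∎

## 5. An example of non-representability

We prove Theorem 1.1(3). Let $p$ be odd, and put
$$k=\mathbb F_p(t),\qquad R=k[[\pi]],\qquad R'=R\otimes_{\mathbb F_p}\mathbb F_{p^2}.$$
A prime denotes base change to $R'$, and a bar denotes Galois conjugation. Choose $\omega\in\mathbb F_{p^2}$ such that $\omega$ and $\bar\omega$ are linearly independent over $\mathbb F_p$.

### 5.1. A commutative algebra

Let $B=R[c,x,y]/(c^2,x^p,y^p)$, and put $s=\pi+x+\omega y\in B'$. Then
$$B'=R'[c,s,\bar s]/(c^2,\ s^p-\pi^p,\ \bar s^p-\pi^p).$$
Define automorphisms of $B'$ by
$$\tau(c,s,\bar s)=\big(c,\ (1+\omega c)s,\ (1+\bar\omega c)\bar s\big),\qquad\sigma(c,s,\bar s)=(-c,s,\bar s).$$
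They commute with conjugation, so they act on $B$. They generate a dihedral group $G$ of order $2p$.

For every $R$-module $A$ we have
$$(B\otimes_RA)^G=A.\tag{5.1}$$
To check this we may extend scalars to $R'$. The $\sigma$-invariants are the combinations of the monomials $s^i\bar s^j$ with $0\le i,j<p$. Moreover
$$(\tau-1)(s^i\bar s^j)=(i\omega+j\bar\omega)\,c\,s^i\bar s^j,$$
and $i\omega+j\bar\omega$ is a unit unless $i=j=0$.

### 5.2. Adding odd generators

We now enlarge $B$ so that its nilpotents are generated by odd elements, without creating new invariants.

Let $I\subset B$ be the union of the $G$-orbits of $c$, $x$ and $y$. Each $\nu\in I$ lies in the nilradical $(c,x,y)$, so $\nu^p=0$. Let $\Lambda$ be the Grassmann algebra over $R$ on generators $\theta_{\nu,i},\eta_{\nu,i}$, for $\nu\in I$ and $1\le i\le p-1$.

The group
$$H=\prod_{\nu\in I}\big(\{\pm1\}^{p-1}\rtimes\mathfrak S_{p-1}\big)$$
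acts on $\Lambda$. For each $\nu$, it permutes the pairs $(\theta_{\nu,i},\eta_{\nu,i})$ and changes the sign of both members of a pair. Its order is prime to $p$.

Put $w_\nu=\sum_i\theta_{\nu,i}\eta_{\nu,i}$. The invariants of the $\nu$-th factor are spanned by the elementary symmetric functions of the $\theta_{\nu,i}\eta_{\nu,i}$, which are the $w_\nu^j/j!$ with $j<p$. Hence
$$\Lambda^H=R[w_\nu:\nu\in I]/(w_\nu^p:\nu\in I).$$
The group $G$ acts on $\Lambda$ by permuting $I$, and $w_\nu\mapsto\nu$ defines a $G$-equivariant surjection $\Lambda^H\to B$. Set
$$D=(B\otimes_{\Lambda^H}\Lambda)/(\pi\text{-power torsion}),\qquad\widetilde G=H\rtimes G.$$

This is a finite free $R$-superalgebra with an action of $\widetilde G$. Averaging over $H$ is $\Lambda^H$-linear and $B$ is torsion-free, so averaging projects $D$ onto a direct summand $D^H=B$. With (5.1), this gives
$$(D\otimes_RA)^{\widetilde G}=A\qquad\text{for every }R\text{-module }A.\tag{5.2}$$
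Finally, $D$ is a quotient of $\Lambda$ and contains $R$. So $D=R\oplus J$, where $J$ is generated by the odd elements.

### 5.3. The family

Choose generators $g_1,\dots,g_l$ of $\widetilde G$ and distinct points $a_1,b_1,\dots,a_l,b_l$ of $\mathbb P^1(k)$. Identifying each $a_i$ with $b_i$ gives a geometrically integral projective nodal curve $X$.

In $\widetilde G\times\mathbb P^1$, identify $(g,a_i)$ with $(gg_i,b_i)$ for all $g$ and $i$. This gives an étale $\widetilde G$-torsor $\widetilde X\to X$ that is geometrically connected and reduced.

For a $\widetilde G$-equivariant $R$-module $V$, let $\underline V$ be the sheaf on $X_R$ obtained by descending $\mathcal O_{\widetilde X_R}\otimes_RV$. Since $H^0(\widetilde X,\mathcal O)=k$, its sections over $X_A$ are $(V\otimes_RA)^{\widetilde G}$.

Let $\mathcal X=(X_R,\underline D)$. It satisfies all the hypotheses of [BHP, Thm. 5.4]:

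- *Flatness.* The sheaf $\underline D$ is locally free over $\mathcal O_{X_R}$.
- *Superprojectivity.* The algebra $\underline D$ is generated over $\mathcal O_{X_R}$ by its odd part. It is thus a quotient of $\bigwedge(\mathcal O(-1)^n)$ for a sufficiently ample embedding $X\subset\mathbb P^m$. So $\mathcal X$ is closed in $\mathbb P^{m,n}_R$.
- *Cohomological flatness in dimension 0.* This is (5.2).
- *Geometrically integral fibres.* The bosonic reduction of a geometric fibre is the integral curve $X$, extended to that field. On an affine open subset, a function outside $\underline J$ is the sum of a nonzero function on this curve and a nilpotent. It is a non-zero-divisor, because $\underline D$ is locally free. The only non-affine open subset is the whole curve, whose functions are constant.

*Proof of Theorem 1.1(3).* The ideal $sD'$ is $\widetilde G$-stable. It is free of rank $(1,0)$ over $D'$, since $s^p=\pi^p$. So it defines a line bundle $L$ on $\mathcal X_{R'}$, whose conjugate $\bar L$ is defined by $\bar sD'$. Both are trivial on the generic fibre, where $s$ and $\bar s$ are units.

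Suppose that $P$ is a superscheme. The morphisms $[L],[\bar L]\colon\operatorname{Spec}R'\to P$ differ by an automorphism of the local scheme $\operatorname{Spec}R'$. They therefore send the closed point to the same point, and factor through a common affine open subset. They agree at the generic point, so they are equal. By Lemma 2.2, $L\simeq\bar L$.

On the generic fibre, this isomorphism is multiplication by a constant $a\in R'[1/\pi]^*$. Thus $\bar sD'=asD'$. Reducing modulo $J$, where $s$ and $\bar s$ both become $\pi$, we see that $a\in R'^*$. So $\bar s\in sD'$, and averaging over $H$ gives $\bar s\in sB'$.

But $\bar s$ is nonzero in
$$B'/(\pi,s)=\mathbb F_{p^2}(t)[c,\bar s]/(c^2,\bar s^p).$$
This is a contradiction. ∎

## Appendix A. The Hilbert superscheme

The following statement is [BHP, Thms. 4.3 and 4.4]; see also [MZ]. The proof below replaces generic flatness and flattening by the classical linear resolution of a regular sheaf.

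**Theorem A.1.**

1. *Let $\mathcal X\to\mathcal S$ be superprojective (resp. quasi-superprojective), with a relatively very ample line bundle. The functor of proper flat families of closed sub-superschemes with super Hilbert polynomial $\mathbf P$ is represented by a proper $\mathcal S$-superscheme (resp. by an open subset of one). The disjoint union over all $\mathbf P$ represents the whole Hilbert functor.*
2. *Let $\mathcal S$ be noetherian and $\mathcal X\to\mathcal S$ separated. Let $\bar{\mathcal X}\to\mathcal X$ be proper and faithfully flat, with $\bar{\mathcal X}$ quasi-superprojective over $\mathcal S$. Then the Hilbert functor of $\mathcal X$ is represented by a closed sub-superscheme of $\operatorname{Hilb}(\bar{\mathcal X}/\mathcal S)$.*

*Proof.* (1) For a proper family, avoiding a closed subset is an open condition. So it is enough to treat the superprojective case. Working locally, let $\mathcal X\subset\mathbb P^{m,n}_{\mathcal S}$ with $m\geq1$ and $\mathcal S$ affine.

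View the structure sheaf of $\mathbb P^{m,n}$ as the graded bundle $\mathcal E=\bigwedge(\mathcal O(-1)^n)$ on $\mathbb P^m$. We first represent the functor $\mathcal Q$ of graded subsheaves $\mathcal K\subset\mathcal E_{\mathcal T}$ on $\mathbb P^m_{\mathcal T}$ whose quotient is flat with polynomial $\mathbf P$. We may assume that $\mathcal Q$ is nonempty.

Over a field, $\mathcal K$ is an ordinary subsheaf of $\mathcal O^{2^n}$ with known Hilbert polynomial. By Mumford's theorem [Mu2, Lect. 14; Ni], it is $r$-regular for some $r\ge n$ depending only on $m$, $n$ and $\mathbf P$. Put $\mathcal K_0=\mathcal K$, and define
$$V_i=H^0(\mathcal K_i(r+i)),\qquad\mathcal K_{i+1}=\ker\big(V_i\otimes\mathcal O(-r-i)\to\mathcal K_i\big).$$
If $\mathcal K_i$ is $(r+i)$-regular, the evaluation map is surjective, and the cohomology sequence shows that $\mathcal K_{i+1}$ is $(r+i+1)$-regular. The $V_i$ form the minimal free resolution of $\bigoplus_{j\geq r}H^0(\mathcal K(j))$. By the syzygy theorem, $V_i=0$ for $i>m+1$. Their graded dimensions $v_i$ are determined by $\mathbf P$.

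By Lemma 2.1 and induction, the same construction works over any $\mathcal T$. The $\mathcal K_i$ are flat, the $V_i$ are locally free, and all of them commute with base change. We obtain subbundles
$$V_0\subset f_*\mathcal E(r),\qquad V_{i+1}\subset V_i\otimes H^0(\mathcal O(1)),$$
of ranks $v_0,\dots,v_{m+1}$. Such chains are parametrized by a tower $\mathbb G$ of supergrassmannians, over which there is a sequence
$$0\to V_{m+1}(-r-m-1)\to\dots\to V_0(-r)\to\mathcal E.$$

Being a complex is a closed condition on $\mathbb G$. Being exact on the fibres is then an open condition, as one checks on the bosonic reduction. On the resulting locus, the local criterion for flatness shows that the sequence is exact, with flat cokernel of polynomial $\mathbf P$. The image of its last map is thus a point $\mathcal K$ of $\mathcal Q$.

The chain attached to this $\mathcal K$ is the given one: inductively, each $V_i$ is a subbundle of $f_*\mathcal K_i(r+i)$ of the same rank. So this locus represents $\mathcal Q$. It is of finite type. It is proper by the valuative criterion, since over a discrete valuation ring the saturation is the unique flat extension.

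Finally, $\mathcal K$ is an ideal containing the ideal $\mathcal I_{\mathcal X}$ of $\mathcal X$ exactly when the maps $\mathcal E\otimes\mathcal K\to\mathcal E/\mathcal K$ and $\mathcal I_{\mathcal X}\to\mathcal E/\mathcal K$ vanish. Write each source as a quotient of a sum of copies of $\mathcal O(-j)$, of either parity, with $j\gg0$. The condition becomes the vanishing of sections of the locally free sheaf $f_*(\mathcal E/\mathcal K)(j)$, which is closed.

(2) Here we follow [BHP]. The superscheme $\mathcal Y=\bar{\mathcal X}\times_{\mathcal X}\bar{\mathcal X}$ is closed in $\bar{\mathcal X}\times_{\mathcal S}\bar{\mathcal X}$, hence quasi-superprojective. Its two projections are proper and flat, so they induce morphisms
$$\operatorname{Hilb}(\bar{\mathcal X}/\mathcal S)\rightrightarrows\operatorname{Hilb}(\mathcal Y/\mathcal S).$$
By faithfully flat descent, their equalizer represents the Hilbert functor of $\mathcal X$. It is closed because the target is separated. ∎
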